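\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\med}{med}

\title{$H_n$ is an MCFL and $D^3$ is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closed walks in $\ZZ^n$ are known to form a Multiple Context-Free Language
(MCFL). We study walks that must stay in a cone. The best-known open case is the
three-dimensional Dyck language $D^3$. For every finite set of steps and every
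closed convex cone, we determine whether the closed walks form an MCFL: they do
exactly when the cone, restricted to the span of the usable steps, is the whole
space or a rational half-space. Thus $D^3$ is not an MCFL, whereas the language
$H_n$ of closed walks in a half-space of $\ZZ^n$ is an MCFL of dimension $O(n)$,
which is the optimal order. The main ingredient is a new necklace splitting
theorem in which neither thief is ever in debt.
\end{abstract}

\maketitle

\section{Introduction}

Read the letters $a_i$ and $\bar a_i$, for $1\le i\le n$, as the unit steps of
$\ZZ^n$ and their opposites. The closed walks from the origin then form the
language $O_n$. We are interested in the sublanguages obtained by confining the
walk to a cone, and in whether they are Multiple Context-Free Languages
(MCFL)~\cite{Seki}. Such languages arise in two areas.

In computational linguistics they model a word order that is free up to
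precedence constraints. The $d$-dimensional Dyck language $D^d$ consists of the
words over $d$ ordered letters in which all letters occur equally often, and in
every prefix each letter occurs at least as often as the next one. So $D^2$ is
the usual language of brackets, $D^3$ is the ordered counterpart of the language
$MIX$, and in general $D^d$ describes closed walks in an orthant of dimension
$d-1$. Moortgat~\cite{Moortgat} studied the question of whether these languages
are MCFLs. Kogkalidis and Melkonian~\cite{KM} looked for a grammar of dimension
$2$ for $D^3$ and left the problem open.

In verification, walks in cones describe counters. A free coordinate is a blind
counter, and a coordinate that must remain nonnegative is a partially blind
counter, that is, a place of a Petri net~\cite{Greibach}. MCFLs are used there to
approximate interleavings of Dyck languages~\cite{Conrado}, and they are closely
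tied to runs of bounded treewidth~\cite{Aiswarya}. One therefore wants to know
which combinations of counters they capture exactly.

Unconfined walks are well understood. Salvati~\cite{Salvati} proved that $O_2$ is
an MCFL, Ho~\cite{Ho} extended this to every $O_n$, and Gebhardt, Meunier and
Salvati~\cite{GMS} obtained the optimal dimension $n$ conjectured by
Nederhof~\cite{Nederhof}. The proof in~\cite{GMS} treats a tuple of words as a
collection of necklaces with positive and negative beads. The Borsuk--Ulam
theorem, in the form of necklace splitting~\cite{HR,AW}, divides the collection
into two balanced collections. A change of signs on every other necklace ensures
that each of them has no more components than the original, so that the division
can be repeated. The difficulty with a cone is that the two parts of a confined
walk need not be confined. Nor can one sweep through the word with a growing
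confined part: Chistikov and Vyalyi~\cite{CV} showed that erasing a word of
brackets pair by pair may force the erased set to have arbitrarily many
intervals.

We show that the strategy of~\cite{GMS} can nevertheless be carried out in a
half-space. Let one type of bead stand for receipts and payments, and suppose
that the running balance along the necklace is never negative. We prove that two
thieves can share $n$ other types equally, using $O(n)$ cuts, in such a way that
the running balance of each thief is never negative. Other constrained versions
of necklace splitting are known~\cite{JPZ}, but to our knowledge none with
constraints on all prefixes. It follows that the language $H_n$ of closed walks
in a half-space is an MCFL. So is every language accepted with one unrestricted
counter and any number of reversal-bounded counters, a model that goes back to
Ibarra~\cite{Ibarra}.

We also show that one cannot go further: in the presence of a second wall, the
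language is not an MCFL. This answers the question on $D^3$ in the negative. That
half of the classification is much the easier one. It combines the semilinearity
of MCFLs, used in a similar way for groups in~\cite{GKS}, with the classical weak
multiplication of Petri nets~\cite{Hack,HP}.

Section~\ref{sec:background} fixes the notation and defines a grammar $G_n$.
Section~\ref{sec:main} deduces from a decomposition lemma that $G_n$ generates
$H_n$, and states the classification. Section~\ref{sec:necklace} proves the
necklace splitting theorem and the decomposition lemma.
Section~\ref{sec:corners} treats the remaining cones.

\section{Background on walks and Multiple Context-Free Grammars}
\label{sec:background}

Let $[n]=\{1,\dots,n\}$ and $\Sigma_n=\{a_i,\bar a_i\mid i\in[n]\}$. The empty
word is $\varepsilon$, and $|w|_c$ counts the occurrences of the letter $c$ in
$w$. The language $O_n$ consists of the words $w\in\Sigma_n^*$ with
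$|w|_{a_i}=|w|_{\bar a_i}$ for all $i$. The \emph{height} of $w$ is
$|w|_{a_1}-|w|_{\bar a_1}$, and
\[
H_n=\{w\in O_n\mid\text{every prefix of $w$ has nonnegative height}\}.
\]

More generally, take a finite set $\Sigma\subseteq\ZZ^d$ of \emph{steps} as an
alphabet, and write $\sigma(w)$ for the sum of the letters of $w$. For a closed
convex cone $C\subseteq\RR^d$ with apex $0$, let
\[
E(\Sigma,C)=\{w\in\Sigma^*\mid \sigma(w)=0\text{ and }\sigma(u)\in C
\text{ for every prefix $u$ of $w$}\}.
\]
A step is \emph{usable} if it occurs in some word of $E(\Sigma,C)$. The language
$D^d$ is obtained from the cone $\RR_{\ge0}^{d-1}$ and the steps
$e_1,\,e_2-e_1,\,\dots,\,e_{d-1}-e_{d-2},\,-e_{d-1}$, where the $e_i$ are the
unit vectors. A \emph{rational half-space} of a subspace $V$ is a set
$\{z\in V\mid \ell(z)\ge0\}$, where $\ell$ is a linear form with integer
coefficients that is not identically zero on $V$.

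A Multiple Context-Free Grammar has finitely many non-terminals, each with a
rank, and finitely many rules
\[
A(w_1,\dots,w_r)\Rightarrow B_1(x_{1,1},\dots,x_{1,r_1}),\dots,
B_p(x_{p,1},\dots,x_{p,r_p}).
\]
Here $p\ge0$, the variables $x_{i,j}$ are distinct, and the $w_i$ are words in
letters and variables, each variable occurring at most once in $w_1\cdots w_r$.
If some substitution of words for the variables makes all terms on the right
derivable, then it makes the term on the left derivable. The grammar generates
the words $w$ such that $S(w)$ is derivable, where $S$ is a distinguished
non-terminal of rank $1$. Its \emph{dimension} is the largest rank, and a
language generated in dimension at most $k$ is a \emph{$k$-MCFL}. We use two
facts from~\cite{Seki}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The image of a $k$-MCFL under a rational transduction is a
$k$-MCFL. This covers morphisms, inverse morphisms and taking prefixes.
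\item\label{F2} The set of vectors of letter counts of an MCFL is
\emph{semilinear}, that is, a finite union of sets
$z+\NN z_1+\dots+\NN z_r$. The vectors $z_i$ are called \emph{periods}.
\end{enumerate}

Put $k=18n+20$. The grammar $G_n$ has the non-terminals $S$ and $I$, of ranks $1$
and $k$, and the following rules.
\begin{enumerate}
\item\label{r:start} $S(x_1\cdots x_k)\Rightarrow I(x_1,\dots,x_k)$.
\item\label{r:shuffle} $I(w_1,\dots,w_k)\Rightarrow I(x_1,\dots,x_k),\,
I(y_1,\dots,y_k)$, whenever $w_1\cdots w_k$ is a shuffle of $x_1\cdots x_k$ and
$y_1\cdots y_k$.
\item\label{r:short} $I(s_1,\dots,s_k)$, whenever $s_1\cdots s_k$ is a word of
$H_n$ of length less than $k$.
\end{enumerate}

\begin{example}
We omit trailing empty components. Rules~\eqref{r:short} give $I(a_1,\bar a_1)$
and $I(\bar a_2,a_2)$, and a rule~\eqref{r:shuffle} combines them into
$I(a_1\bar a_2,\bar a_1a_2)$. On the other hand, cutting $a_1\bar a_1a_1\bar a_1$
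into its two middle letters and its two outer letters gives two words of $O_n$,
but does not correspond to a derivation, since $\bar a_1a_1\notin H_n$.
\end{example}

\section{Main results}
\label{sec:main}

A shuffle of two words of $H_n$ lies in $H_n$. Hence $s_1\cdots s_k\in H_n$
whenever $I(s_1,\dots,s_k)$ is derivable, and $G_n$ generates only words of
$H_n$. The converse rests on the following lemma, proved in
Section~\ref{sec:necklace}.

\begin{lemma}[Decomposition lemma]\label{lem:decomposition}
Let $k=18n+20$, and let $t_1,\dots,t_k$ be nonempty words with
$t_1\cdots t_k\in H_n$. The $t_j$ can be cut into fragments, and the fragments
divided into two classes, so that
\begin{enumerate}[label=\textup{(\Roman*)}]
\item each class has at most $k$ fragments, and
\item the fragments of each class, concatenated in their original order, form a
nonempty word of $H_n$.
\end{enumerate}
\end{lemma}

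\begin{proposition}\label{prop:complete}
If $s_1\cdots s_k\in H_n$, then $I(s_1,\dots,s_k)$ is derivable in $G_n$.
\end{proposition}

\begin{proof}
We use induction on the length of $w=s_1\cdots s_k$. If it is less than $k$, a
rule~\eqref{r:short} applies. Otherwise, by subdividing the nonempty $s_j$, we
can write $w=t_1\cdots t_k$ with all $t_i$ nonempty and each $s_j$ a product of
consecutive $t_i$, possibly of none. Apply Lemma~\ref{lem:decomposition}, and
list the fragments of the two classes as $(u_1,\dots,u_k)$ and
$(v_1,\dots,v_k)$, adding empty words at the end if needed. Both concatenations
are words of $H_n$ shorter than $w$, so $I(u_1,\dots,u_k)$ and
$I(v_1,\dots,v_k)$ are derivable.

Each $s_j$ is a product of consecutive fragments. In these products, replace
$u_i$ by $x_i$ and $v_i$ by $y_i$, and append the unused variables, in order, to
the last product. This is the left side of a rule~\eqref{r:shuffle}, and that
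rule derives $I(s_1,\dots,s_k)$.
\end{proof}

Taking the tuple $(w,\varepsilon,\dots,\varepsilon)$ and applying
rule~\eqref{r:start}, we obtain our first theorem.

\begin{theorem}\label{thm:half}
The language $H_n$ is an $(18n+20)$-MCFL.
\end{theorem}

A word $w$ lies in $O_n$ if and only if $a_1^Nw\bar a_1^N\in H_n$ for some $N$.
So $O_n$ is the image of $H_n$ under a rational transduction. Since $O_n$ is not
an MCFL of dimension less than $n$~\cite{Nederhof}, neither is $H_n$, and
Theorem~\ref{thm:half} is optimal up to a constant factor. We do not know the
exact dimension, even for $H_2$.

\begin{theorem}\label{thm:cones}
Let $\Sigma\subseteq\ZZ^d$ be finite, let $C\subseteq\RR^d$ be a closed convex
cone, and let $V$ be the span of the usable steps. Then $E(\Sigma,C)$ is an MCFL
if and only if $C\cap V$ is $V$ or a rational half-space of $V$. In that case it
is an $(18\dim V+20)$-MCFL.
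\end{theorem}

\begin{proof}
Discarding the steps that are not usable and replacing $C$ by $C\cap V$ does not
change the language, so we assume that this has been done. The necessity of the
condition is then Proposition~\ref{prop:necessary} in Section~\ref{sec:corners}.

For sufficiency, let $n=\dim V$. If $n=0$, the language is regular. Otherwise,
choose a linear isomorphism $V\to\RR^n$ that maps $\Sigma$ into $\ZZ^n$. If $C$
is a half-space, take a form defining it as first coordinate. Let $\eta$ be the
morphism that sends a step with image $(z_1,\dots,z_n)$ to
$a_1^{z_1}\cdots a_n^{z_n}$, where a negative exponent denotes a power of
$\bar a_i$. The height is monotone along each such word. Thus $E(\Sigma,C)$ is
$\eta^{-1}(H_n)$ if $C$ is a half-space, and $\eta^{-1}(O_n)$ if $C=V$. We
conclude by Theorem~\ref{thm:half}, the preceding paragraph and~\ref{F1}.
\end{proof}

\begin{corollary}
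For $d\ge3$, the language $D^d$ is not an MCFL of any dimension.
\end{corollary}

\begin{proof}
All steps are usable, they span $\RR^{d-1}$, and the orthant has $d-1\ge2$
facets.
\end{proof}

\begin{remark}
Theorem~\ref{thm:half} remains true with zero tests. Add a letter $z$ that does
not move the walk and may occur only at height $0$.
Lemma~\ref{lem:decomposition} still holds. In its proof, give each $z$ to a thief
who has a positive share of it, and note that both classes have height $0$
wherever the whole word does. In the grammar, index $I$ by the set of components
that contain $z$ and by the set of $j\in\{0,\dots,k\}$ such that
$s_1\cdots s_j$ has height $0$. Keep a rule~\eqref{r:shuffle} only when every
component containing $z$ is placed where the other word has height $0$. Since
heights are nonnegative, the indices on the left of a rule are determined by
those on the right. The proof of Proposition~\ref{prop:complete} is unchanged.

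By~\ref{F1}, every language accepted by a one-way nondeterministic automaton with
one ordinary counter and $n-1$ blind counters is therefore an $(18n+20)$-MCFL.
Blind counters simulate reversal-bounded ones~\cite{Greibach}, which gives the
claim made in the introduction.
\end{remark}

\section{Necklace splitting without debts and proof of the decomposition lemma}
\label{sec:necklace}

This section can be read without any knowledge of grammars, except for its last
proof. The necklace is $[0,1]$ and the thieves are called $+$ and $-$. A
\emph{splitting} cuts the necklace into finitely many intervals and gives each to
a thief. We write $A_+$ and $A_-$ for the two shares, and we ignore single
points. If $f$ is continuous and $A$ is a finite union of non-overlapping
intervals, then $\int_A df$ denotes the sum of the increments of $f$ over these
intervals.

\begin{theorem}\label{thm:necklace}
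Let $f\colon[0,1]\to[0,\infty)$ be continuous with $f(0)=f(1)=0$, and let
$\varphi_1,\dots,\varphi_n$ be integrable functions on $[0,1]$. There is a
splitting in which each thief receives at most $9(n+1)$ intervals and
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{fair} $\int_{A_+}\varphi_i=\int_{A_-}\varphi_i$ for every $i\in[n]$;
\item\label{solvent} $\int_{A_+\cap[0,\tau]}df\ge0$ and
$\int_{A_-\cap[0,\tau]}df\ge0$ for every $\tau\in[0,1]$.
\end{enumerate}
\end{theorem}

Without~\ref{solvent}, this is a weak form of the Hobby--Rice theorem~\cite{HR}.
As in the proof of that theorem by Pinkus~\cite{Pinkus}, a point of a sphere will
describe $n+1$ signed intervals. We use them differently, however. We divide the
necklace into blocks on which $f$ roughly rises or roughly falls, and we exchange
the thieves on the falling blocks, much as signs are exchanged on alternate
necklaces in~\cite{GMS}. On a positive interval, thief $+$ then collects the
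rises, while thief $-$ pays for the falls until he has nothing left. This takes
only a bounded number of alternations.

The point at which a thief must stop paying does not depend continuously on the
intervals. We therefore make every such point an additional unknown, governed by
an additional equation. This raises the dimension of the sphere enormously, but
not the number of cuts.

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
Fix $\kappa>0$, and put $\theta=5/4$ and $F(\tau)=f(\tau)+\kappa(1-\tau/5)$. Then
$F(0)=\kappa$, $F(1)=\kappa/\theta$, and $F>\kappa/\theta$ on $[0,1)$. Define the
\emph{holdings} of the thieves by
\[
h_\pm(\tau)=\frac\kappa2+\int_{A_\pm\cap[0,\tau]}dF ,
\]
so that $h_++h_-=F$. We shall find a splitting with at most $9(n+1)$ intervals
per thief that satisfies~\ref{fair} and $h_\pm\ge-\kappa/10$. The integrals
in~\ref{solvent} are then at least $-\kappa$. This suffices. Indeed, as
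$\kappa\to0$, we can pass to a subsequence along which the sequence of owners is
fixed and the cut points converge, and the limit satisfies~\ref{fair}
and~\ref{solvent}.

\smallskip\noindent\emph{Step 1: blocks.}
We cut $[0,1]$ into finitely many intervals of positive length, called
\emph{blocks}, each declared \emph{rising} or \emph{falling}, with the following
properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\max_BF\le2\min_BF$ for every block $B$.
\item\label{B2} If $[s,t]$ is rising, then $F\ge F(s)$ on $[s,t]$.
\item\label{B3} If $[s,t]$ is falling, then $F>F(t)$ on $[s,t)$.
\item\label{B4} If a rising block $[s,t]$ is followed by a falling block
$[t,t']$, then $F(t)\ge\theta F(s)$ and $F(t)\ge\theta F(t')$. We call such a
pair of blocks a \emph{peak}.
\end{enumerate}
Let $T_0=0$, and let $T_i$ be the first time after $T_{i-1}$ at which $F$ equals
$\theta F(T_{i-1})$ or $F(T_{i-1})/\theta$. Since $F$ is positive and uniformly
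continuous, this sequence has a last term $T_r$. We have $T_r=1$. Otherwise
$F(T_r)$, which is $\kappa$ times a power of $\theta$ and exceeds
$\kappa/\theta$, would be at least $\kappa$, and $F$ would reach
$F(T_r)/\theta$ by time $1$.

Call $i\in[r]$ rising if $F(T_i)>F(T_{i-1})$, and falling otherwise. If $i$ is
falling, let $s_{i-1}=T_{i-1}$. If $i$ is rising, let $s_{i-1}$ be the first
point of $[T_{i-1},T_i]$ at which $F$ attains its minimum over that interval. Let
$s_r=1$. The blocks are the intervals $[s_{i-1},s_i]$, each of the same kind as
$i$, together with $[0,s_0]$ if $s_0>0$. The latter is declared falling; it
clearly satisfies~\ref{B1} and~\ref{B3}, and it belongs to no peak.

Note that $s_{i-1}<T_i\le s_i$ and $F(s_i)\le F(T_i)$. The block $[s_{i-1},s_i]$
is the union of $[s_{i-1},T_i]$, where $F$ is within a factor $\theta$ of
$F(T_{i-1})$, and $[T_i,s_i]$, where $F$ is within a factor $\theta$ of $F(T_i)$.
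As $\theta^3<2$, this gives~\ref{B1}. If $i$ is rising, then $F\ge F(s_{i-1})$ on
the first part by definition, and
$F\ge F(T_i)/\theta=F(T_{i-1})\ge F(s_{i-1})$ on the second. This
is~\ref{B2}. If $i$ is falling, then $F>F(T_i)\ge F(s_i)$ on $[T_{i-1},T_i)$, and
$F>F(s_i)$ on $[T_i,s_i)$ by the choice of $s_i$. This is~\ref{B3}. Finally, if
$i$ is rising and $i+1$ is falling, then $s_i=T_i$ and
$F(T_{i-1})=F(T_{i+1})=F(T_i)/\theta$, which gives~\ref{B4}.

\smallskip\noindent\emph{Step 2: an odd map.}
Let $\Gamma$ be the set of pairs $\gamma=(j,B)$, where $j\in\{0,\dots,n\}$ and
$B$ is a block, and put $\epsilon=\kappa/(10|\Gamma|)$. Consider the centrally
symmetric convex body
\[
Q=\{(x,y)\in\RR^{n+1}\times\RR^\Gamma\mid \|x\|_1\le1,\ \|y\|_\infty\le2\}.
\]
Given $(x,y)\in Q$, let $I_0,\dots,I_n$ be the consecutive closed intervals of
lengths $|x_0|,\dots,|x_n|$, starting from $0$. For $\gamma=(j,B)$, let
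$P_\gamma=I_j\cap B$. Its length $\lambda_\gamma$ is a continuous function of
$x$, and $\lambda_\gamma\le|x_j|$. When $\lambda_\gamma>0$, we call $P_\gamma$ a
\emph{cell} and make the following definitions.
\begin{itemize}
\item The \emph{claimant} of the cell is thief $\sign(x_j)$ if $B$ is rising, and
thief $-\sign(x_j)$ if $B$ is falling.
\item The claimant receives the closed interval $K_\gamma\subseteq P_\gamma$ of
length $\mu_\gamma=\min(|y_\gamma|,\lambda_\gamma)$ that is an initial segment of
$P_\gamma$ if $B$ is rising, and a final segment if $B$ is falling. The other
thief receives the rest of the cell.
\end{itemize}
This defines shares $A_\pm$ covering $[0,\|x\|_1]$, and hence holdings $h_\pm$.
For a cell $P_\gamma=[u,u']$ with $K_\gamma=[v,v']$, whose claimant has holding
$h$, define the \emph{drop} and the \emph{allowance} by
\[
\delta_\gamma=F(v)-\min_{K_\gamma}F,\qquad
\alpha_\gamma=
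\begin{cases}
\max(h(u),0)+\epsilon&\text{if $B$ is rising,}\\
\max(h(u),0)&\text{if $B$ is falling.}
\end{cases}
\]
Writing $\med$ for the median of three numbers, set
\[
\Phi_\gamma(x,y)=\sign(x_j)\cdot
\med(0,\ \mu_\gamma+\alpha_\gamma-\delta_\gamma,\ \lambda_\gamma)
\]
if $\lambda_\gamma>0$, and $\Phi_\gamma(x,y)=0$ otherwise.

Where $\lambda_\gamma>0$, the claimant is locally constant and the endpoints of
$P_\gamma$ and $K_\gamma$ vary continuously. As $\lambda_\gamma\to0$, the
contributions of the cell to the holdings and to the integrals
$\int_{A_\pm}\varphi_i$ tend to $0$. Hence these integrals are continuous in
$(x,y)$, and $h_\pm(\tau)$ is continuous in $(x,y,\tau)$. It follows that
$\Phi_\gamma$ is continuous where $\lambda_\gamma>0$. It is continuous elsewhere
too, because $|\Phi_\gamma|\le\lambda_\gamma$.

Replacing $(x,y)$ by $(-x,-y)$ exchanges the thieves and leaves $P_\gamma$,
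$K_\gamma$, $\delta_\gamma$ and $\alpha_\gamma$ unchanged. Therefore
\[
(x,y)\longmapsto
\left(\Bigl(\int_{A_+}\varphi_i-\int_{A_-}\varphi_i\Bigr)_{i\in[n]},\
\bigl(y_\gamma-\Phi_\gamma(x,y)\bigr)_{\gamma\in\Gamma}\right)
\]
is a continuous odd map from the boundary of $Q$, a sphere of dimension
$n+|\Gamma|$, to $\RR^{n+|\Gamma|}$. By the Borsuk--Ulam theorem it has a zero
$(x,y)$, which we fix from now on.

We have $|y_\gamma|=|\Phi_\gamma|\le\lambda_\gamma\le1$ for all $\gamma$. Since
$(x,y)$ is on the boundary of $Q$, this forces $\|x\|_1=1$. We thus have a
splitting of the whole necklace, and it satisfies~\ref{fair}. Moreover, for every
cell,
$\mu_\gamma=\med(0,\mu_\gamma+\alpha_\gamma-\delta_\gamma,\lambda_\gamma)$. If
$\mu_\gamma>0$, this gives $\delta_\gamma\le\alpha_\gamma$, and if
$\mu_\gamma=0$, then $\delta_\gamma=0\le\alpha_\gamma$. If
$\mu_\gamma<\lambda_\gamma$, it gives $\delta_\gamma\ge\alpha_\gamma$. In summary,
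\begin{equation}\label{eq:key}
\delta_\gamma\le\alpha_\gamma\ \text{ for every cell, with equality if }
K_\gamma\ne P_\gamma .\tag{$*$}
\end{equation}

\smallskip\noindent\emph{Step 3: the holdings are at least $-\kappa/10$.}
Consider a cell $P_\gamma=[u,u']$ in a block $B$, with $K_\gamma=[v,v']$. Let $h$
be the holding of the claimant, and $h'=F-h$ that of the other thief. The
function $h$ is constant on the part of the cell outside $K_\gamma$, and
$h(v)=h(u)$. By~\eqref{eq:key}, its minimum over the cell is
\[
h(u)-\delta_\gamma\ge h(u)-\alpha_\gamma\ge\min(h(u),0)-\epsilon .
\]

The function $h'$ is constant on $K_\gamma$. Suppose that $K_\gamma\ne P_\gamma$,
and let $J$ be the closure of the rest of the cell. By~\eqref{eq:key} we have
$h(u)\le\alpha_\gamma=\delta_\gamma$. If $B$ is falling, the constant value of
$h$ on $J$ is $h(u)\le F(v)-\min_{K_\gamma}F$. If $B$ is rising, it is
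$h(u)+F(v')-F(v)\le F(v')-\min_{K_\gamma}F$. In both cases~\ref{B1} gives
\[
h\le\max_BF-\min_BF\le\min_BF\quad\text{on }J,
\]
so $h'\ge0$ on $J$. Whether or not $K_\gamma=P_\gamma$, we conclude that
$h'\ge\min(h'(u),0)$ on the cell.

The holdings start at $\kappa/2$ and there are at most $|\Gamma|$ cells. By
induction along the cells, $h_\pm\ge-|\Gamma|\epsilon=-\kappa/10$ everywhere.

\smallskip\noindent\emph{Step 4: the number of intervals.}
Fix $j$ with $x_j\ne0$. By symmetry, assume $x_j>0$. We show that the share of
thief $-$ in $I_j$ consists of at most $8$ intervals. The share of thief $+$ then
consists of at most $9$, and summing over $j$ completes the proof.

Call a block \emph{full} if it is contained in $I_j$. The full blocks are
consecutive, and $I_j$ contains at most two other cells. Each of those two gives
at most one interval to thief $-$.

A full rising block has $\delta_\gamma=0<\alpha_\gamma$ by~\ref{B2}. So
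by~\eqref{eq:key} it goes entirely to its claimant, thief $+$. A full falling
block $[s,t]$ has claimant $-$. With $K_\gamma=[v,t]$, property~\ref{B3} gives
$\delta_\gamma=F(v)-F(t)$, and hence $h_-(t)=h_-(s)-\delta_\gamma$.
From~\eqref{eq:key} and~\ref{B3} we obtain three facts.
\begin{itemize}
\item If $h_-(s)\le0$, then $\delta_\gamma=0$, so $v=t$ and the block goes
entirely to thief $+$.
\item If the block goes entirely to thief $-$, then $h_-(s)>0$ by the previous
fact, so $\alpha_\gamma=h_-(s)$ and $h_-(t)\ge0$.
\item If the block does not go entirely to thief $-$, then $h_-(t)\le0$.
\end{itemize}
Consider the first full falling block that does not go entirely to thief $-$, if
there is one. It gives him at most one interval, and all later full blocks go to
thief $+$. Let $\mathcal R$ be the sequence of full blocks that precede it, or of
all full blocks if there is none. In $\mathcal R$, the rising blocks go to thief
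$+$ and the falling blocks go to thief $-$.

We claim that the number $q$ of peaks contained in $\mathcal R$ is at most $4$.
Suppose $q\ge1$, and follow the ratio $\rho=h_-/F$ at the endpoints of the
blocks, from the start of the first peak to the end of the last. Along these
points $h_-$ does not increase, and it ends at a nonnegative value, so
$\rho\ge0$. Across a block $[s,t]$ we have
\[
\rho(t)=\rho(s)\,\frac{F(s)}{F(t)}\ \text{ if it is rising,}\qquad
1-\rho(t)=(1-\rho(s))\,\frac{F(s)}{F(t)}\ \text{ if it is falling.}
\]
Initially $\rho=1-h_+/F\le9/8<\theta$, by Step~3 and $F\ge4\kappa/5$.
By~\ref{B4}, $\rho<1$ after the first block. From then on, the two formulas show
that $\rho$ does not increase. If $\rho_0,\rho_1,\rho_2$ are its three values
along a peak, then~\ref{B4} gives $\rho_1\le\rho_0/\theta$ and
\[
1-\rho_2\ge\theta(1-\rho_1)\ge\theta-\rho_0 ,
\]
that is, $\rho_2\le\rho_0-1/4$. Thus $0\le9/8-q/4$, which proves the claim.

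The falling blocks of $\mathcal R$ therefore form at most $5$ intervals. In
total, thief $-$ receives at most $2+1+5=8$ intervals of $I_j$.
\end{proof}

It remains to return to words. We add one type of bead to mark the boundaries
between the components, and then round the splitting.

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
Let $\#$ be a new letter, and let $m$ be the length of
$W=\#t_1\#t_2\cdots\#t_k$. Identify the $i$-th letter of $W$ with the
\emph{bead} $[(i-1)/m,i/m]$. The letters $a_j$ and $\bar a_j$ are beads of type
$j$, with signs $+1$ and $-1$ respectively. The letter $\#$ is a bead of type $0$
and sign $+1$. Let $f(i/m)$ be the height of the prefix of $W$ of length $i$, and
let $f$ be linear on each bead. For each of the $n$ types $j\in\{0,2,\dots,n\}$,
take the function equal to the sign of the bead on beads of type $j$, and to $0$
elsewhere. Apply Theorem~\ref{thm:necklace} to $f$ and these $n$ functions.

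Let $\xi_i\in[0,1]$ be the fraction of bead $i$ given to thief $+$, and let $c_i$
be the sign of that bead. Let $S_j(i)$ be the sum of $c_{i'}\xi_{i'}$ over the
beads $i'\le i$ of type $j$. The theorem gives
\[
0\le S_1(i)\le f(i/m)\ \text{ for all $i$},\qquad
S_j(m)=0\ \text{ for $j\in[n]$},\qquad S_0(m)=k/2 .
\]
For a bead $i$ of type $j$, put
$\xi_i'=c_i\bigl(\lfloor S_j(i)\rfloor-\lfloor S_j(i-1)\rfloor\bigr)$. Then
$\xi_i'\in\{0,1\}$, and $\xi_i'=\xi_i$ whenever $\xi_i\in\{0,1\}$. Give bead $i$
to thief $+$ if $\xi_i'=1$, and to thief $-$ otherwise. This replaces $S_j(i)$ by
$\lfloor S_j(i)\rfloor$. The displayed conditions are preserved, because their
bounds are integers. So each thief receives $k/2$ letters $\#$, and his other
letters spell a word of $H_n$.

Every bead goes to a thief who had a positive share of it. Hence each thief has
at most $9(n+1)$ maximal runs of consecutive beads. Define the fragments as the
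maximal factors of the $t_j$ that belong to a single thief. A fragment of a thief
begins either at the start of one of his runs, or just after one of his letters
$\#$. So he has at most $9(n+1)+k/2\le k$ fragments.

Finally, suppose that a thief has no fragment. As the $t_j$ are nonempty, each of
his letters $\#$ is then a run by itself. This is impossible, since
$k/2=9n+10>9(n+1)$.
\end{proof}

\section{Cones other than half-spaces}
\label{sec:corners}

Write $D^3$ over the letters $a,b,c$, and put $p(w)=|w|_a-|w|_b$ and
$q(w)=|w|_b-|w|_c$. Then $w\in D^3$ if and only if $p$ and $q$ are nonnegative on
all prefixes of $w$ and vanish on $w$. The next lemma moves a stock of tokens
back and forth between these two counters, as in the weak multiplication
of~\cite{Hack}.

\begin{lemma}\label{lem:two}
Let $D^3\subseteq L\subseteq\{a,b,c\}^*$. Suppose that there is $K\ge0$ such that
$p\ge-K$ and $q\ge-K$ on all prefixes of words of $L$. Then $L$ is not an MCFL.
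\end{lemma}

\begin{proof}
Let $X\subseteq\NN^2$ be the set of pairs $(N+M,\,i_1+\dots+i_M)$ such that some
word
\[
a^N\,b^{i_1}(ac)^{j_1}\cdots b^{i_M}(ac)^{j_M}
\]
is a prefix of a word of $L$. A rational transducer can guess this factorization
and output both numbers in unary. So if $L$ is an MCFL, then $X$ is semilinear
by~\ref{F1} and~\ref{F2}.

Just before a factor $b^{i_r}$ we have $p+q=N$, and hence $p\le N+K$. Just after
it we have $p\ge-K$. Thus $i_r\le N+2K$, and every $(s,t)\in X$ satisfies
$t\le s(s+2K)$. In particular, $X$ has no period $(0,e)$ with $e>0$, so
semilinearity gives $t=O(s+1)$ on $X$. But
$a^N\bigl(b^N(ac)^N\bigr)^Nb^Nc^N\in D^3$, so $(2N,N^2)\in X$ for every $N$. This
is a contradiction.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that all steps of $\Sigma$ are usable, and that $C$ is contained in their
span $V$. If $E=E(\Sigma,C)$ is an MCFL, then $C$ is $V$ or a rational half-space
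of $V$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the group generated by $\Sigma$. Every step occurs in a word of
sum $0$, so every element of $\Lambda$ is the sum of some word. Let
$R\subseteq C$ be the set of sums of prefixes of words of $E$. It spans $V$. It
is closed under addition, because $uu'\in E$ and $vv'\in E$ imply $uvv'u'\in E$.
The sum of a basis of $V$ chosen in $R$ is therefore a point of $R$ interior to
$C$, relative to $V$. Taking its multiples, we obtain the following.
\begin{equation}\label{eq:deep}
\begin{minipage}{0.85\textwidth}
For every $r>0$ there is a word $\pi\pi'\in E$ such that, for all $z\in C$, the
ball of $V$ with center $\sigma(\pi)+z$ and radius $r$ is contained in $C$.
\end{minipage}\tag{$**$}
\end{equation}

We first show that $C$ is generated by finitely many vectors of $\Lambda$.
By~\ref{F1} and~\ref{F2}, $R$ is a finite union of sets
$z+\NN z_1+\dots+\NN z_s$. Let $C'$ be the convex cone generated by all these
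vectors $z$ and $z_i$. It is closed and contains $R$, and it is contained in $C$
because $C$ is a closed convex cone. Conversely, let $z\in C\cap\Lambda$, and
choose words $u$ and $u'$ with sums $z$ and $-z$. Apply~\eqref{eq:deep} with $r$
larger than the norm of the sum of any prefix of $u$ or $u'$. Then
$\pi u^Nu'^N\pi'\in E$, so $\sigma(\pi)+Nz\in C'$ for all $N$, and hence
$z\in C'$. Since $C$ has nonempty interior in $V$, it is the closure of the cone
generated by $C\cap\Lambda$. Thus $C=C'$.

So $C$ is a rational polyhedral cone of full dimension in $V$, and it remains to
show that it has at most one facet. Suppose that it has two, defined by linear
forms $\ell_1$ and $\ell_2$ that are nonnegative on $C$. Each facet is generated
by vectors of $\Lambda$, and neither contains the other. So there are
$z_1,z_2\in C\cap\Lambda$ with
\[
\ell_1(z_1)>0=\ell_2(z_1)\qquad\text{and}\qquad\ell_2(z_2)>0=\ell_1(z_2).
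\]
Let $\eta$ be a morphism that sends $a$, $b$ and $c$ to words with sums $z_1$,
$z_2-z_1$ and $-z_2$. Then $\sigma(\eta(w))=p(w)z_1+q(w)z_2$ for every $w$.
Apply~\eqref{eq:deep} with $r$ larger than the norm of the sum of any prefix of
these three words, and let
\[
L=\{w\in\{a,b,c\}^*\mid \pi\,\eta(w)\,\pi'\in E\}.
\]
This is an MCFL by~\ref{F1}, and it contains $D^3$ by~\eqref{eq:deep}. For every
prefix $u$ of a word of $L$, the point $\sigma(\pi)+p(u)z_1+q(u)z_2$ lies in $C$.
Applying $\ell_1$ and $\ell_2$ shows that $p(u)$ and $q(u)$ are bounded below by
a constant. This contradicts Lemma~\ref{lem:two}.
\end{proof}

\end{document}
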